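\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\newtheorem{defm}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\W}{\mathbb{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\dpsi}{\bm{\delta\psi}}
\newcommand{\ddt}{\frac{d}{dt}}

\title{A short proof of well-posedness and finite-dimensional dynamics for a
quasi-geostrophic ocean-atmosphere model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fornasaro, Kuna and Carigi proved that a quasi-geostrophic ocean-atmosphere model with
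Stefan--Boltzmann radiation is well posed, depends continuously on its radiation parameters, has a
finite-dimensional global attractor, and is asymptotically determined by finitely many functionals
of the streamfunctions. We deduce all of this from two inequalities for weak solutions. The
radiative coupling is controlled by completing a square, and one pigeonhole argument gives both the
existence of the attractor and the finiteness of its dimension. The proof uses no strong solutions,
no linearized equations and no Lieb--Thirring inequality, and it needs fewer hypotheses.
\end{abstract}
\vspace{1em}
\textit{MSC}: 35B41, 86A08, 76U60

\section{Introduction}

Ocean and atmosphere exchange momentum through the wind stress, and energy through heat fluxes and
infrared radiation. In the hierarchy of climate models, energy balance models retain the second
exchange and layered quasi-geostrophic (QG) models the first. The model MAOOAM \cite{VDDG,MAOOAM}
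retains both. Its viscous version couples equations of two-dimensional Navier--Stokes type to
reaction-diffusion equations with a quartic nonlinearity.

This system was analysed by Fornasaro, Kuna and Carigi \cite{FKC}. Their main result has three
parts. Weak solutions exist, are unique, and depend continuously on the data and on the radiation
parameters \cite[Theorems 4.1, 4.2]{FKC}. There is a global attractor of finite fractal dimension
\cite[Theorems 6.1, 6.3]{FKC}. Finitely many functionals, none involving the ocean temperature,
determine the long time behaviour \cite[Theorem 7.1]{FKC}. In this paper we give a simpler proof of
all three parts, in Sections~\ref{sec:weak}, \ref{sec:attr} and \ref{sec:det} respectively.

In \cite{FKC} the components are treated one by one, and uniqueness rests on a space-time
interpolation bound for the ocean temperature. The long time results then require two further
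classes of solutions, absorbing sets in stronger norms, uniform differentiability of the flow, and a
trace estimate based on the Sobolev--Lieb--Thirring inequality.

We write the model as a single equation in a pair of Hilbert spaces $\V\subset\W$, in which all the
Jacobians make up one antisymmetric trilinear form. When two solutions are compared, we keep the
emission of the ocean together with its absorption by the atmosphere and complete a square. The
result is an inequality of the kind familiar from the Navier--Stokes equations
(Lemma~\ref{lem:diff}), whose large coefficient multiplies only the difference of the velocities. It
gives uniqueness and continuous dependence at once. It also says that solutions which are far apart
at time $1$ were far apart at all earlier times, while solutions which start close are close in $\V$
on average. Since $\V$ is compactly embedded in $\W$, a family of solutions with both properties has
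bounded cardinality (Lemma~\ref{lem:count}). This produces the attractor and bounds its dimension.
The determining functionals come from the same inequality and Dini's theorem.

Several hypotheses of the long time results in \cite{FKC} are no longer needed. The short-wave
radiation may depend on position and need not be differentiable, and the boundary temperatures need
not be in radiative equilibrium. On the other hand, our dimension bound is crude, and our threshold
for determining functionals is found by compactness. The additional results of \cite{FKC} on higher
regularity and on injectivity of the semigroup are neither used nor reproved here.

\subsection{Previous results on related models and methods}

For layered QG equations without thermodynamics, attractors are studied in \cite{Bernier} and
determining functionals in \cite{CDS}. A global attractor for a one-dimensional energy balance model
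with the same infrared terms is constructed in \cite{CLMUV} by comparison principles. Determining
modes go back to Foias and Prodi \cite{FP}. We use Chueshov's formulation \cite{Chueshov} and a
Gronwall argument with time averages as in \cite{JT}. For B\'enard convection the temperature is
recovered from the velocity in \cite{FJT}.

From \cite{FKC} we take the weighted energy which eliminates the vertical velocity, the
rearrangement of the infrared terms in Lemma~\ref{lem:energy}, the use of the $L^5$ bound when the
emissivity varies, and the important observation that the atmospheric temperature is one derivative
smoother than the oceanic one. The existence proof is the classical compactness method \cite{Lions},
and Lemma~\ref{lem:diff} is a local monotonicity estimate in the spirit of \cite{LR}.

Bounding a dimension by iterating a covering is classical, see \cite{Lady} and the survey \cite{CS}.
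The method of short trajectories \cite{MP} and the related theory of quasi-stability \cite{CL} obtain
such coverings without differentiating the flow; see \cite{PPZ} for a recent application to nonsmooth
reaction terms. These methods work in spaces of trajectories, where compactness comes from an
additional estimate on the time derivative of the difference of two solutions. We need no such
estimate. The recent preprint \cite{Entropy} bounds the dimension for evolution inclusions with
one-sided Lipschitz reaction terms, starting from a differential inequality for the distance between
trajectories. Lemma~\ref{lem:count} is a principle of the same kind. We prove it in full and claim no
priority for it as an abstract statement.

\section{Description of the model and functional setting}

\subsection{Equations and boundary conditions}

The ocean occupies a rectangle $\Omega_o=(0,L)\times(0,\alpha L)$, and the atmosphere the channel
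$\Omega_a$ obtained by identifying the sides $x=0$ and $x=L$. The atmospheric layers have
streamfunctions $\psi_1,\psi_3$, with mean $\psi_a=(\psi_1+\psi_3)/2$, and the ocean has
streamfunction $\psi_o$. The indices $k$ and $i$ always range over $\{1,3,o\}$ and $\{a,o\}$. The
temperatures are $T_i=T_i^{(0)}+\theta_i$, where the $T_i^{(0)}$ are constants and
\begin{equation}\label{eq:Ta}
\theta_a=\frac{pf_0}{R_*p_\delta}(\psi_1-\psi_3).
\end{equation}
With $J(f,g)=\partial_xf\,\partial_yg-\partial_yf\,\partial_xg$ and the vertical velocity $\omega$,
the system of \cite{FKC} reads
\begin{equation}\label{eq:model}
\begin{aligned}
\partial_t\Delta\psi_1+J(\psi_1,\Delta\psi_1+\beta y)
 &=\nu_S\Delta^2\psi_1-k_d'\Delta(\psi_1-\psi_3)+\tfrac{f_0}{p_\delta}\omega,\\
\partial_t\Delta\psi_3+J(\psi_3,\Delta\psi_3+\beta y)
 &=\nu_S\Delta^2\psi_3+k_d'\Delta(\psi_1-\psi_3)-k_d\Delta(\psi_3-\psi_o)
   -\tfrac{f_0}{p_\delta}\omega,\\
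\partial_t(\Delta-L_R^{-2})\psi_o+J(\psi_o,\Delta\psi_o+\beta y)
 &=\nu_S\Delta^2\psi_o+d\,\Delta(\psi_3-\psi_o)-r\Delta\psi_o,\\
\gamma_a\big(\partial_tT_a+J(\psi_a,T_a)\big)+G_a
 &=\tilde\nu_T\Delta T_a+R_a(T_a)+\tfrac{\gamma_a\sigma p}{R_*}\omega,\\
\gamma_o\big(\partial_tT_o+J(\psi_o,T_o)\big)+G_o
 &=\tilde\nu_T\Delta T_o+R_o(T_o).
\end{aligned}
\end{equation}
Here $R_a,R_o$ are the short-wave radiations. Heat exchange and infrared radiation are given, with
$h(T)=|T|^3T$, by
\[
G_a=\lambda(T_a-T_o)+\epsilon_a\sigma_B\big(2h(T_a)-h(T_o)\big),\qquad
G_o=\lambda(T_o-T_a)+\sigma_B\big(h(T_o)-\epsilon_ah(T_a)\big).
\]
We take $\epsilon_a\in(0,1]$, $\lambda\ge0$ and all other coefficients positive. The functions
$\psi_k$, $\Delta\psi_k$ and $\theta_i$ vanish on the boundaries of their domains.

\subsection{The model as a single equation}

We write $|\cdot|_q$ for the $L^q$ norm in space and $(\cdot,\cdot)$ for the $L^2$ product. A state
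is $u=(\bpsi,\theta_o)$ with $\bpsi=(\psi_1,\psi_3,\psi_o)$. A test function is
$z=(\varphi_1,\varphi_3,\varphi_o,\tau_o)$, and $\tau_a$ is obtained from it by \eqref{eq:Ta}. Set
\[
\W=H_0^1(\Omega_a)^2\times H_0^1(\Omega_o)\times L^2(\Omega_o),\qquad
\V=\{u\in\W:\ \psi_k\in H^2,\ \theta_o\in H_0^1\}.
\]
Let $\kappa_1=\kappa_3=\frac12$, $\kappa_o=\frac{k_d}{2d}$ and
$\mu=\frac{R_*^2}{2p^2\gamma_a\sigma}$. We put $|\nabla\bpsi|_q^2=\sum_k\kappa_k|\nabla\psi_k|_q^2$,
define $|\Delta\bpsi|_2$ likewise, and use the Hilbert norms
\[
\|u\|_\W^2=|\nabla\bpsi|_2^2+\frac{\kappa_o}{L_R^2}|\psi_o|_2^2+\mu\sum_i\gamma_i|\theta_i|_2^2,
\qquad
\|u\|_\V^2=\nu_S|\Delta\bpsi|_2^2+\mu\tilde\nu_T\sum_i|\nabla\theta_i|_2^2.
\]
They are equivalent to the usual ones, because Fourier series give
$\|\psi\|_{H^2}\le C|\Delta\psi|_2$ on $H^2\cap H^1_0$ for both domains. The embedding
$\V\subset\W$ is dense and compact, and we fix $\Lambda>0$ with $\|u\|_\V^2\ge\Lambda\|u\|_\W^2$. We
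identify $\W$ with its dual, so that $\V\subset\W\subset\V^*$.

Test the five equations \eqref{eq:model} with $-\kappa_k\varphi_k$ and $\mu\tau_i$, and add them.
The choice of $\mu$ cancels $\omega$. Since
$J(\psi,\Delta\psi)=\operatorname{div}J(\psi,\nabla\psi)$, where $J$ acts on each component of
$\nabla\psi$, we obtain
\begin{equation}\label{eq:abstract}
u'+F(u)=\cR(u)\qquad\text{in }\V^*,
\end{equation}
where $\langle\cR(u),z\rangle=\mu\sum_i(R_i(T_i),\tau_i)$ and
\begin{align*}
\langle F(u),z\rangle&=(u,z)_\V+\ell(u,z)+b(u,u,z)+\mu\sum_i(G_i(u),\tau_i),\\
b(u,\hat u,z)&=\sum_k\kappa_k\big(J(\psi_k,\nabla\hat\psi_k),\nabla\varphi_k\big)
 +\mu\sum_i\gamma_i\big(J(\psi_i,\hat\theta_i),\tau_i\big),\\
\ell(u,z)&=\tfrac{k_d'}2\big(\nabla(\psi_1-\psi_3),\nabla(\varphi_1-\varphi_3)\big)
 +\tfrac{k_d}2\big(\nabla(\psi_3-\psi_o),\nabla(\varphi_3-\varphi_o)\big)\\
 &\quad+r\kappa_o(\nabla\psi_o,\nabla\varphi_o)-\beta\sum_k\kappa_k(\partial_x\psi_k,\varphi_k).
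\end{align*}
The drag between the two fluids is understood in this gradient form, as in the energy equation of
\cite{FKC}. The form $\ell$ is bounded on $\W$, and $\ell(u,u)\ge0$ because
$(\partial_x\psi_k,\psi_k)=0$.

Let $[u]=|\nabla\bpsi|_4+|\theta_a|_4+|\theta_o|_4$. Ladyzhenskaya's inequality
$|f|_4^2\le C|f|_2\|f\|_{H^1}$ and the embedding $H^1\subset L^8$ give
\begin{align}
|\nabla\bpsi|_4^2&\le C|\nabla\bpsi|_2\|u\|_\V, & [u]^2&\le C\|u\|_\W\|u\|_\V,\label{eq:lady}\\
|\theta_a|_8&\le C|\nabla\bpsi|_2, & |\theta_o|_8&\le C\|u\|_\V.\label{eq:sob}
\end{align}
If $\psi\in H^2\cap H_0^1$ and $f,g$ are smooth, then
$(J(\psi,f),g)+(J(\psi,g),f)=\int J(\psi,fg)=0$. By density the left-hand side vanishes for all
$f,g\in H^1$. Together with H\"older's inequality, this shows that on $\V$
\begin{equation}\label{eq:b}
b(u,\hat u,z)=-b(u,z,\hat u),\qquad |b(u,\hat u,z)|\le C|\nabla\bpsi|_4\,[\hat u]\,\|z\|_\V .
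\end{equation}

\section{Two Energy Inequalities}

The short-wave radiation $R_i(T_i)=R_i(t,T_i)$ may depend on time and position, and may be nonlocal.
We regard it as a function of $(t,u)\in[0,\infty)\times\V$ with values in $L^{5/4}$, measurable in
$t$ and continuous in $u$. As in \cite{FKC}, we assume that
\begin{equation}\label{eq:growth}
(R_i(T_i),\theta_i)\le\mathcal F_R(t)+\tfrac1{10}\epsilon_i\sigma_B|T_i|_5^5,
\qquad \epsilon_o:=1-\epsilon_a,
\end{equation}
with $\mathcal F_R\ge0$ locally integrable. The first inequality concerns one state.

\begin{lem}\label{lem:energy}
There are $c,C>0$ such that, for all $u\in\V$,
\[
\langle F(u)-\cR(u),u\rangle\ge\|u\|_\V^2+c\sum_i|T_i|_5^5-C(1+\mathcal F_R(t)).
\]
\end{lem}

\begin{proof}
We have $b(u,u,u)=0$ and $\ell(u,u)\ge0$. Pointwise,
$\sum_i\big(G_i\theta_i-\frac1{10}\epsilon_i\sigma_B|T_i|^5\big)$ differs by at most
$C(1+|T_a|^4+|T_o|^4)$ from $\sigma_B$ times
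\[
\tfrac9{10}\epsilon_a|T_a|^5+\tfrac9{10}(1-\epsilon_a)|T_o|^5
+\epsilon_a\big(h(T_a)-h(T_o)\big)(T_a-T_o).
\]
These three terms are nonnegative, and the first and last vanish together only at $T_a=T_o=0$. By
homogeneity their sum is at least $c(|T_a|^5+|T_o|^5)$, also when $\epsilon_a=1$. Absorb the quartic
error by Young's inequality, integrate, and use \eqref{eq:growth}.
\end{proof}

The second inequality compares two states $u,\hat u$. From now on we write
$w=u-\hat u=(\dpsi,\delta T_o)$ and $\delta T_a=T_a-\hat T_a$.

\begin{lem}\label{lem:diff}
For $\rho,\eta>0$ there is $C$ such that, for all $u,\hat u\in\V$ with
$\|u\|_\W,\|\hat u\|_\W\le\rho$,
\[
\langle F(u)-F(\hat u),w\rangle\ge(1-\eta)\|w\|_\V^2+\mu\lambda|\delta T_o|_2^2
-C\big(1+\|u\|_\V^2+\|\hat u\|_\V^2\big)|\nabla\dpsi|_2^2 .
\]
\end{lem}

\begin{proof}
The first two terms of $F$ contribute at least $\|w\|_\V^2$. Since $b(u,w,w)=0$, transport
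contributes $b(w,\hat u,w)$. By \eqref{eq:b}, \eqref{eq:lady} and Young's inequality,
\[
|b(w,\hat u,w)|\le C\|\hat u\|_\V^{1/2}|\nabla\dpsi|_2^{1/2}\|w\|_\V^{3/2}
\le\tfrac\eta2\|w\|_\V^2+C\|\hat u\|_\V^2|\nabla\dpsi|_2^2 .
\]
Write $h(T_i)-h(\hat T_i)=m_i\,\delta T_i$, where $0\le m_i\le4(|T_i|^3+|\hat T_i|^3)$. Completing
the square in the terms containing $m_o$, we find pointwise
\begin{align*}
\sum_i\big(G_i(u)-G_i(\hat u)\big)\delta T_i
&=\lambda(\delta T_a-\delta T_o)^2+\epsilon_a\sigma_Bm_a\,\delta T_a(2\delta T_a-\delta T_o)\\
&\quad+\sigma_Bm_o\Big[\big(\delta T_o-\tfrac{\epsilon_a}2\delta T_a\big)^2
 -\tfrac{\epsilon_a^2}4(\delta T_a)^2\Big]\\
&\ge\lambda(\delta T_o)^2-(2\lambda+\sigma_Bm_a)|\delta T_a\,\delta T_o|
 -\sigma_Bm_o(\delta T_a)^2 .
\end{align*}
By \eqref{eq:sob} we have $|m_a|_{4/3}\le C$, and by \eqref{eq:lady}
\[
|m_o|_{4/3}\le C(1+[u]^4+[\hat u]^4)\le C(1+\|u\|_\V^2+\|\hat u\|_\V^2).
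\]
H\"older's inequality with exponents $(\frac43,8,8)$ and \eqref{eq:sob} therefore bound the integrals
of the two negative terms by
\[
C|\nabla\dpsi|_2\|w\|_\V+C(1+\|u\|_\V^2+\|\hat u\|_\V^2)|\nabla\dpsi|_2^2 .
\]
Young's inequality, applied to the first summand, ends the proof.
\end{proof}

\section{Well-posedness of Weak Solutions}\label{sec:weak}

Fix $t_*>0$. A subscript $t$ refers to the interval $(0,t_*)$, and $L^q_{t,x}=L^q_tL^q_x$. Let
\[
\cE=\{u\in L^\infty_t\W\cap L^2_t\V:\ \theta_a,\theta_o\in L^5_{t,x}\}.
\]

\begin{defm}
A weak solution with datum $u_0\in\W$ is a function $u\in\cE$ which satisfies \eqref{eq:abstract} in
the sense of distributions in time, with $u(0)=u_0$.
\end{defm}

This is the notion of \cite[Definition 4.1]{FKC} written in layer variables. Indeed, the condition on
$\theta_a$ follows from \eqref{eq:sob}, and the test functions used there are dense in $\V$. We impose
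two conditions on the radiation, the first for existence and the second for uniqueness.

\begin{assumption}[Boundedness and continuity]\label{ass:cont}
If $(u_n)$ is bounded in $\cE$, then $R_i(T_{i,n})$ is bounded in $L^{5/4}_{t,x}$. If in addition
$u_n\to u$ in $L^2_t\W$, then $R_i(T_{i,n})\rightharpoonup R_i(T_i)$ in $L^{5/4}_{t,x}$.
\end{assumption}

\begin{assumption}[One-sided Lipschitz bounds]\label{ass:lip}
There are $\vartheta\in[0,1)$ and locally integrable $\cL_a,\cL_o\ge0$ such that, for
$u,\hat u\in\V$,
\begin{align*}
(R_a(T_a)-R_a(\hat T_a),\delta T_a)&\le\cL_a(t)|\nabla\delta T_a|_2^2,\\
(R_o(T_o)-R_o(\hat T_o),\delta T_o)&\le\cL_o(t)|\delta T_o|_2^2
 +\vartheta\tilde\nu_T|\nabla\delta T_o|_2^2 .
\end{align*}
\end{assumption}

\begin{rem}
Assumption~\ref{ass:cont} spells out the boundedness and continuity hypothesis of
\cite[Theorem 4.1]{FKC}, except that we ask only for weak convergence and do not require
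$R_a\in L^2_{t,x}$. It holds for every Carath\'eodory function with
$|R_i(t,x,y,T)|\le g(t,x,y)+C|T|^4$ and $g\in L^{5/4}_{t,x}$. Assumption~\ref{ass:lip} is
\cite[Assumption 4.1]{FKC}, where the small multiple of $\tilde\nu_T$ allowed there is replaced by
any multiple that the diffusion can absorb.
\end{rem}

\begin{thm}[Existence and uniqueness]\label{thm:wp}
Let \eqref{eq:growth} and Assumption~\ref{ass:cont} hold. For every $u_0\in\W$ there is a weak
solution. Every weak solution belongs to $C([0,t_*];\W)$ and satisfies
\begin{equation}\label{eq:energy}
\frac12\ddt\|u\|_\W^2+\|u\|_\V^2+c\sum_i|T_i|_5^5\le C(1+\mathcal F_R(t)).
\end{equation}
If Assumption~\ref{ass:lip} also holds, the solution is unique, and the map $u_0\mapsto u$ is
Lipschitz from bounded subsets of $\W$ into $C([0,t_*];\W)\cap L^2_t\V$.
\end{thm}

\subsection{Construction of solutions}

By \eqref{eq:b} and \eqref{eq:lady}, $|b(u,u,z)|\le C\|u\|_\W\|u\|_\V\|z\|_\V$. Hence for $u\in\cE$
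the functional $\cR(u)-F(u)$ has the form
\begin{equation}\label{eq:form}
z\mapsto\langle f,z\rangle+\sum_i(g_i,\tau_i),\qquad f\in L^2_t\V^*,\quad g_i\in L^{5/4}_{t,x},
\end{equation}
with $g_i=\mu(R_i-G_i)$. The norms of $f$ and $g_i$ are bounded on bounded subsets of $\cE$, and so is
the norm of the functional in $L^{5/4}_t\V^*$. In particular, a weak solution is continuous in
$\V^*$, which gives a meaning to $u(0)$. By the usual chain rule (Lemma~\ref{lem:chain}) it is even
continuous in $\W$, and Lemma~\ref{lem:energy} gives \eqref{eq:energy}.

Since $\V\subset\W$ is compact, $\W$ has an orthonormal basis which is also an orthogonal basis of
$\V$. The projection $P_n$ on the first $n$ vectors is orthogonal in both spaces. We seek
$u_n(t)\in P_n\V$ with $u_n(0)=P_nu_0$ and
\[
(u_n',z)_\W=\langle\cR(u_n)-F(u_n),P_nz\rangle\qquad\text{for all }z\in\V .
\]
Carath\'eodory's theorem gives a local solution. (The maximum of $|R_i(t,T_i)|_{5/4}$ over a closed
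ball of $P_n\V$ is integrable in $t$, by Assumption~\ref{ass:cont} applied to a measurable
maximizer.) Taking $z=u_n$ gives \eqref{eq:energy} for $u_n$. So $u_n$ exists on $[0,t_*]$ and is
bounded in $\cE$, and consequently $u_n'$ is bounded in $L^{5/4}_t\V^*$.

By the Aubin--Lions lemma \cite[Chapter 1, Theorem 5.1]{Lions}, a sequence bounded in $L^2_t\V$ with
derivatives bounded in $L^{5/4}_t\V^*$ is precompact in $L^2_t\W$. Along a subsequence, then,
$u_n\to u$ strongly in $L^2_t\W$ and weakly in $L^2_t\V$ and in $W^{1,5/4}_t\V^*$, while
$\nabla\bpsi_n$ and $\theta_{i,n}$ converge almost everywhere. It follows that $u\in\cE$ and
$u(0)=u_0$.

The linear terms pass to the limit, and so does $\cR(u_n)$ by assumption. For the others, recall that
a bounded sequence in $L^q$, $1<q<\infty$, which converges almost everywhere converges weakly to the
same limit \cite[Chapter 1, Lemma 1.3]{Lions}. We apply this with $q=5/4$ to $G_i(u_n)$. We apply it
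with $q=2$ to the products of two components of $(\nabla\bpsi_n,\theta_{a,n},\theta_{o,n})$, which
are bounded in $L^2_{t,x}$ by \eqref{eq:lady}. This handles $b(u_n,u_n,z)=-b(u_n,z,u_n)$, which is a
sum of integrals of such products against fixed $L^2$ functions. Thus \eqref{eq:abstract} holds when
tested with any basis vector, and by density $u$ is a weak solution.

\subsection{Uniqueness and dependence on the initial datum}

Let $u,\hat u$ be weak solutions, bounded by $\rho$ in $\W$. The derivative of $w$ has the form
\eqref{eq:form}, so Lemma~\ref{lem:chain} applies to $w$. By Assumption~\ref{ass:lip} and
\eqref{eq:Ta},
\[
\langle\cR(u)-\cR(\hat u),w\rangle\le C\cL_a|\nabla\dpsi|_2^2+\mu\cL_o|\delta T_o|_2^2
+\vartheta\|w\|_\V^2 .
\]
Lemma~\ref{lem:diff} with $\eta=(1-\vartheta)/2$ now gives
\begin{equation}\label{eq:main}
\ddt\|w\|_\W^2+(1-\vartheta)\|w\|_\V^2
\le C\big(1+\cL_a+\|u\|_\V^2+\|\hat u\|_\V^2\big)|\nabla\dpsi|_2^2
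+2\mu(\cL_o-\lambda)|\delta T_o|_2^2 .
\end{equation}
The right-hand side is at most $g(t)\|w\|_\W^2$ for some $g\ge0$. By \eqref{eq:energy}, both $\rho$
and $\int_0^{t_*}g$ are uniformly bounded for data in a bounded set of $\W$. For such data Gronwall's
lemma gives a constant $M$ with
\begin{equation}\label{eq:lip}
\|w(t)\|_\W^2+\int_s^t\|w\|_\V^2\le M^2\|w(s)\|_\W^2,\qquad 0\le s\le t\le t_* .
\end{equation}
This completes the proof of Theorem~\ref{thm:wp}.\qed

\subsection{Dependence on the radiation parameters}

Following \cite{FKC}, we measure the radiation at a given time by
$\|R_i\|=\sup_T|R_i(T)|_2/(1+|T|_4)$.

\begin{thm}\label{thm:par}
Let $u,\hat u$ be weak solutions with the same datum and with parameters $(\epsilon_a,\lambda,R_i)$
and $(\hat\epsilon_a,\hat\lambda,\hat R_i)$, where $\|R_i\|,\|\hat R_i\|\in L^2_t$. Suppose that, for
some $c>0$, $\vartheta\in[0,1)$ and $\cL_i\in L^1_t$,
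\[
(R_i(T_i)-\hat R_i(\hat T_i),\delta T_i)\le\tfrac12\|R_i-\hat R_i\|^2
+c\big(1+|T_i|_4^2+\cL_i\big)|\delta T_i|_2^2+\vartheta\tilde\nu_T|\nabla\delta T_i|_2^2 .
\]
Then, for $t\in[0,t_*]$,
\[
\|w(t)\|_\W^2\le C\Big((\epsilon_a-\hat\epsilon_a)^2+(\lambda-\hat\lambda)^2
+\sum_i\int_0^t\|R_i-\hat R_i\|^2\Big).
\]
Apart from the fixed coefficients, $C$ depends only on $t_*$, $c$, $\vartheta$ and on upper bounds
for $\lambda$, for $\|\cL_i\|_{L^1_t}$ and for the norms of $u,\hat u$ in $\cE$.
\end{thm}

\begin{proof}
We have $w'+F(u)-F(\hat u)=(\hat F-F)(\hat u)+\cR(u)-\hat\cR(\hat u)$. Put
$D=|\epsilon_a-\hat\epsilon_a|+|\lambda-\hat\lambda|$. The coefficient of $h(T_o)$ in $G_o$ does not
change, so \eqref{eq:sob} gives
\[
|(\hat G_a-G_a)(\hat u)|_{5/4}\le CD(1+|\hat T_o|_5^4),\qquad |(\hat G_o-G_o)(\hat u)|_2\le CD .
\]
Since $|\delta T_a|_5+|\delta T_o|_2\le C\|w\|_\W$, it follows that
\[
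\langle(\hat F-F)(\hat u),w\rangle\le C(1+|\hat T_o|_5^4)(D^2+\|w\|_\W^2).
\]
The hypothesis and Lemma~\ref{lem:diff} with $\eta=1-\vartheta$ now yield
\[
\ddt\|w\|_\W^2\le g(t)\big(\|w\|_\W^2+D^2\big)+\mu\sum_i\|R_i-\hat R_i\|^2,
\]
where $g=C(1+|\cL_a|+|\cL_o|+\|u\|_\V^2+\|\hat u\|_\V^2+|\hat T_o|_5^4)$ is integrable. We conclude
by Gronwall's lemma.
\end{proof}

\section{The Global Attractor and its Dimension}\label{sec:attr}

From now on $R_a$ and $R_o$ do not depend explicitly on time, so that $\mathcal F_R$, $\cL_a$ and
$\cL_o$ can be taken constant. Theorem~\ref{thm:wp} then defines a continuous semigroup $S(t)$ on
$\W$. A global attractor is a compact set $\cA$ with $S(t)\cA=\cA$ for all $t\ge0$ which attracts
every bounded set. Its fractal dimension is $\limsup_{\zeta\to0}\log n(\zeta)/\log(1/\zeta)$, where
$n(\zeta)$ is the least number of sets of diameter at most $\zeta$ that cover it.

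\begin{thm}\label{thm:attr}
Let $R_a,R_o$ be independent of time and satisfy \eqref{eq:growth} and Assumptions~\ref{ass:cont}
and~\ref{ass:lip}. Then $S(t)$ has a global attractor $\cA$ in $\W$, and $\cA$ has finite fractal
dimension.
\end{thm}

\subsection{A counting lemma}

By \eqref{eq:energy}, $\ddt\|u\|_\W^2+2\Lambda\|u\|_\W^2\le E$ for a constant $E>0$. The closed ball
$\cB\subset\W$ with centre $0$ and radius $\rho=(E/\Lambda)^{1/2}$ is therefore positively invariant
and absorbs every bounded set. Let $M$ be the constant in \eqref{eq:lip} for $t_*=1$ and data in
$\cB$.

The closed unit ball of $\V$ is totally bounded in $\W$. Hence there is an integer $N_0$ such that
this ball contains no more than $N_0$ points with mutual $\W$-distances larger than $1/(8M^2)$.

\begin{lem}\label{lem:count}
If $X\subset\cB$ has diameter at most $\zeta>0$, then $S(1)X$ is a union of at most $2N_0$ sets of
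diameter at most $\zeta/2$.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_n$ be solutions starting in $X$ whose values at time $1$ have mutual distances
larger than $\zeta/4$. By \eqref{eq:lip}, their mutual distances are larger than $\zeta/(4M)$ at
\emph{every} time in $[0,1]$. Again by \eqref{eq:lip}, $\int_0^1\|u_j-u_1\|_\V^2\le M^2\zeta^2$ for
each $j$, so at \emph{some} time $s\in[0,1]$
\[
\sum_{j=1}^n\|u_j(s)-u_1(s)\|_\V^2\le nM^2\zeta^2 .
\]
At least half of the $n$ vectors $(u_j(s)-u_1(s))/(2M\zeta)$ must then lie in the unit ball of $\V$.
Their mutual $\W$-distances are larger than $1/(8M^2)$, so $n\le2N_0$. If we choose such a family
with $n$ maximal, the closed balls of radius $\zeta/4$ about the points $u_j(1)$ cover $S(1)X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:attr}}

Since $S(1)\cB\subset\cB$, the lemma can be iterated. For every $m\in\mathbb N$,
\begin{equation}\label{eq:cover}
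S(m)\cB\ \text{ is a union of at most }(2N_0)^m\text{ sets of diameter at most }2^{1-m}\rho .
\end{equation}
The same is true of its closure. Hence the closed set
$\cA=\bigcap_{t\ge0}\overline{S(t)\cB}$ is compact and has fractal dimension at most $\log_2(2N_0)$.

Let $x_n\in\cB$ and $t_n\to\infty$. For each $m$, all but finitely many of the points $S(t_n)x_n$ lie
in $S(m)\cB$. By \eqref{eq:cover} the sequence is totally bounded, so a subsequence converges,
necessarily to a point of $\cA$. Thus $\cA$ is nonempty and attracts $\cB$, and hence every bounded
set.

Finally, every $x\in\cA$ is the limit of such a sequence $S(t_n)x_n$. By continuity,
$S(t)x=\lim S(t+t_n)x_n\in\cA$. Also $x=S(t)x'$, where $x'\in\cA$ is any limit point of
$S(t_n-t)x_n$. So $S(t)\cA=\cA$.\qed

\section{Determining Functionals}\label{sec:det}

Let $\mathfrak L=\{l_1,\dots,l_N\}$ be continuous linear functionals of the three streamfunctions,
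each taken in $H^2\cap H^1_0$, such that
\begin{equation}\label{eq:defect}
|\nabla\bpsi|_2^2\le\varepsilon_{\mathfrak L}^2|\Delta\bpsi|_2^2
+C_{\mathfrak L}\max_j|l_j(\bpsi)|^2\qquad\text{for all }\bpsi .
\end{equation}
By equivalence of norms, this is the condition of \cite[Section 7]{FKC} up to fixed factors in the two
constants. For any $\varepsilon_{\mathfrak L}>0$ it is satisfied by the finitely many Fourier
coefficients belonging to eigenvalues of $-\Delta$ below $\varepsilon_{\mathfrak L}^{-2}$.

\begin{thm}\label{thm:det}
Under the hypotheses of Theorem~\ref{thm:attr}, assume that $\cL_o\le\lambda$. There is
$\varepsilon^*>0$ such that every family satisfying \eqref{eq:defect} with
$\varepsilon_{\mathfrak L}<\varepsilon^*$ is asymptotically determining: for any two weak solutions,
\[
\lim_{t\to\infty}\int_t^{t+1}|l_j(\dpsi(s))|^2ds=0\quad(j=1,\dots,N)
\qquad\Longrightarrow\qquad
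\lim_{t\to\infty}\|(\dpsi,\delta T_o)(t)\|_\W=0 .
\]
\end{thm}

The condition on $R_o$ in \cite[Theorem 7.1]{FKC} is the case $\vartheta=0$, $\cL_o<\lambda$.

\begin{proof}
After a shift in time, both solutions stay in $\cB$. With $Y=\|w\|_\W^2$, inequality \eqref{eq:main}
gives
\begin{equation}\label{eq:det}
Y'+(1-\vartheta)\|w\|_\V^2\le C_0\big(1+\|u\|_\V^2+\|\hat u\|_\V^2\big)|\nabla\dpsi|_2^2,
\end{equation}
where $C_0$ does not depend on the solutions. We split the coefficient on the right into a constant
and a part of small average. For $K>0$ and $x\in\cB$ put
\[
\Phi_K(x)=\int_0^1\big(\|S(s)x\|_\V^2-K\big)_+\,ds .
\]
By \eqref{eq:lip}, the map $x\mapsto S(\cdot)x$ is continuous from $\cB$ to $L^2(0,1;\V)$, so
$\Phi_K$ is continuous. As $K\to\infty$ it decreases to $0$ pointwise, hence uniformly on $\cA$ by
Dini's theorem. Let $c_0=(1-\vartheta)\Lambda/4$, fix $K$ with $\Phi_K<c_0/(2C_0)$ on $\cA$, and set
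\[
(\varepsilon^*)^2=\frac{(1-\vartheta)\nu_S}{2C_0(1+2K)} .
\]
The bound on $\Phi_K$ persists on a neighbourhood of $\cA$ in $\cB$, and both solutions eventually
remain in that neighbourhood. Therefore
\[
g:=C_0\big(\|u\|_\V^2-K\big)_++C_0\big(\|\hat u\|_\V^2-K\big)_+
\quad\text{satisfies}\quad\int_t^{t+1}g\le c_0\quad\text{for large }t .
\]
The right-hand side of \eqref{eq:det} is at most $gY+C_0(1+2K)|\nabla\dpsi|_2^2$. By
\eqref{eq:defect} and the choice of $\varepsilon^*$, the last term is at most
$\frac{1-\vartheta}2\|w\|_\V^2+C\sum_j|l_j(\dpsi)|^2$. Hence
\[
Y'+(2c_0-g)Y\le C\sum_j|l_j(\dpsi)|^2,
\]
and for large $t$ Gronwall's lemma gives
\[
Y(t+1)\le e^{-c_0}Y(t)+Ce^{c_0}\sum_j\int_t^{t+1}|l_j(\dpsi)|^2 .
\]
Thus $\limsup_{t\to\infty}Y\le e^{-c_0}\limsup_{t\to\infty}Y$. As $Y$ is bounded, it tends to $0$.
\end{proof}

\appendix
\section{The chain rule in the energy class}

For completeness we include the standard mollification argument which justifies testing an equation
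with its solution.

\begin{lem}\label{lem:chain}
If $u\in\cE$ and $u'$ has the form \eqref{eq:form}, then $u\in C([0,t_*];\W)$, and $\|u\|_\W^2$ is
absolutely continuous with derivative $2\langle u',u\rangle$.
\end{lem}

\begin{proof}
Since $u\in W^{1,1}_t\V^*$, the hypothesis is preserved when we reflect $u$ evenly and $f,g_i$ oddly
across $0$ and $t_*$. Mollifying in time gives $u_n\in C^1([0,t_*];\V)$ with $u_n\to u$ in $L^2_t\V$
and $\theta_{i,n}\to\theta_i$ in $L^5_{t,x}$. The derivative $u_n'$ has the form \eqref{eq:form}, with
$f_n\to f$ in $L^2_t\V^*$ and $g_{i,n}\to g_i$ in $L^{5/4}_{t,x}$. By H\"older's inequality, both
$\|u_n-u_m\|_\W^2$ and its derivative $2\langle u_n'-u_m',u_n-u_m\rangle$ tend to $0$ in $L^1_t$ as
$n,m\to\infty$. So $(u_n)$ is Cauchy in $C([0,t_*];\W)$. Likewise
$\langle u_n',u_n\rangle\to\langle u',u\rangle$ in $L^1_t$, and we may pass to the limit in
$\|u_n(t)\|_\W^2-\|u_n(s)\|_\W^2=2\int_s^t\langle u_n',u_n\rangle$.
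\end{proof}

\end{document}
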